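\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Scale invariance, unimodular gravity and a general bound on the evolution of dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In scale-invariant unimodular gravity the dilaton is the dark energy, and in two-field models its equation of state $\omega$ is tied to the spectral index $n_s$. We determine what remains of this link for any number of scalar fields. The number of e-folds turns out to be an explicit function of the fields that involves the potential only through its flat direction. At leading order in slow roll this gives $1+\omega\le 0.3\,(1-n_s)$ for inflation along a valley, for condensed scalars of any mass. For arbitrary trajectories of light scalars we find the optimal correction to this inequality. It is negligible if the quartic coupling during inflation exceeds $10^{-5}$, and it cannot take $1+\omega$ above about $0.07$. One feebly coupled singlet saturates the corrected bound. It allows $n_s=0.974$ together with $1+\omega\approx0.05$, which the known consistency relation forbids.
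\end{abstract}

\section{Introduction}
\label{sec:intro}

In most models of dark energy the departure of the equation of state parameter $\omega$ from $-1$ is adjusted to the data. Can it be bounded instead by something that has already been measured?

A framework in which this may happen was proposed by Shaposhnikov and Zenh\"ausern \cite{SZ}. They required that the action contain no dimensionful parameter, that the scalar potential have a flat direction, and that gravity be unimodular. The integration constant $\Lambda$ of unimodular gravity then gives the massless dilaton an exponential potential. For $\Lambda>0$ the dilaton is a thawing quintessence field, while inflation is driven by the Higgs field. Written for any number of scalars, the Lagrangian is
\begin{gather}
\mathcal L=-\frac12F\hat R+\frac12\sum_a(\partial_\mu\phi_a)^2-V~,\nonumber\\
F=\sum_a\xi_a\phi_a^2~,\qquad V=\frac14\sum_{a,b}\lambda_{ab}\phi_a^2\phi_b^2~.
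\label{lagr}
\end{gather}
The hat refers to a metric with unit determinant, each $\phi_a$ is a real singlet or the radial mode of a multiplet, and $\xi_a>0$.\footnote{An $R^2$ term is included as a limit. It is equivalent to one more field, with no mixed quartic couplings and with $\xi_a\to\infty$ at fixed $\lambda_{aa}/\xi_a^2$.} The model of \cite{SZ} contains the Higgs field $h$ and a singlet $\chi$, with $V=\frac\lambda4(h^2-\frac\alpha\lambda\chi^2)^2$. The restriction $\xi_\chi<0.07$ was obtained there from late-time observations.

It was then found in \cite{GB} that $\xi_\chi$ also tilts the primordial spectrum, so that $\omega$ is correlated with $n_s$. This connection was developed in \cite{CPR}, extended to two-field models with a maximally symmetric kinetic term in \cite{CKPR}, and recently to scale-invariant $R^2$ gravity in \cite{DAR}. In the form given in \cite{DAR} it reads
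\begin{equation}
(1-n_s)^2-\frac r3\simeq\left(\frac{3(1+\omega)}{2\cF}\right)^2 .
\label{known}
\end{equation}
Here $\omega$ is the present value, $r$ is the tensor-to-scalar ratio, and $\cF\simeq0.45$ is defined in (\ref{thaw}) below.

This relation leaves room only for $1+\omega\lesssim0.01$. However, a fit of exponential quintessence to DESI, CMB and supernova data gives a slope $\gamma=0.70^{+0.17}_{-0.20}$ \cite{Akrami}, corresponding to $1+\omega\approx0.07$. ACT data combined with Planck and DESI give $n_s=0.974\pm0.003$ \cite{ACT}. Neither indication is established. If they persist, one must know whether (\ref{known}) tests the principles of \cite{SZ} or only the choice of two fields.

The derivations of (\ref{known}) rely on the conserved scale current, which leaves one dynamical scalar out of two. With three or more scalars the trajectory depends on the potential and can turn \cite{FHNR}. Many-field slow roll was treated in \cite{FHR} for a potential dominated by one quartic term, and a three-field model was studied numerically in \cite{vdB}. We know of no bound on $\omega$ beyond two fields.

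The purpose of this Letter is to derive such a bound. Let $\xi$ be the average of the $\xi_a$, weighted with the squared vacuum expectation values (vevs). We show that, at leading order in slow roll,
\begin{equation}
8\xi\le1-n_s+\Delta~,\qquad 1+\omega\le\frac23\,\cF\,(1-n_s+\Delta)~,
\label{main}
\end{equation}
in two situations. If inflation proceeds along a valley, $\Delta=0$, however heavy the condensed scalars are. If one field generates the Planck mass and the others are light, the trajectory may be arbitrary, and
\begin{equation}
\Delta=\frac{(1+6\xi)^2}{6(1+6\bar\xi)}~,
\label{Delta}
\end{equation}
where $\bar\xi$ is the average non-minimal coupling of the other fields at horizon exit. In both cases the bound on $\xi$ is optimal. The precise assumptions are listed in Section~\ref{sec:dark}.

In Section~\ref{sec:classical} we find the number of e-folds in closed form. Section~\ref{sec:dark} relates dark energy to the tilt and treats valleys. Section~\ref{sec:turn} deals with turning trajectories and gives a model that saturates (\ref{Delta}). We comment on radiative corrections in Section~\ref{sec:quantum} and conclude in Section~\ref{sec:concl}.

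\section{Scale-invariant unimodular gravity with many scalars: the classical theory}
\label{sec:classical}

As shown in \cite{SZ} for any field content, the theory (\ref{lagr}) is classically equivalent to a generally covariant one with $V\to V+\Lambda$, where $\Lambda$ is set by initial conditions. In the Einstein frame, with $M_P=1$, the field-space metric and the potential are
\begin{equation}
G_{ab}=\frac{\delta_{ab}}F+\frac{6u_au_b}{F^2}~,\qquad
U=\frac{V+\Lambda}{F^2}~,\qquad u_a=\xi_a\phi_a~.
\label{metric}
\end{equation}
Gradients and scalar products below refer to this metric. Its inverse is
\begin{equation}
G^{ab}=F\left(\delta_{ab}-\frac{6u_au_b}{F+6Q}\right),\qquad Q=\sum_au_a^2~.
\label{inverse}
\end{equation}

We suppose that $V\ge0$ and that $V$ vanishes along exactly one ray, $\phi_a^2\propto c_a$, with $c_a\ge0$ and $\sum_ac_a=1$. Define
\begin{equation}
\xi=\sum_ac_a\xi_a~,\qquad b=1+6\xi~,\qquad P=\sum_a\phi_a^2~,\qquad K=P+6F~.
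\end{equation}
Up to a factor, $\partial_\mu K$ is the scale current \cite{GB,FHR}. We will use two vector fields,
\begin{equation}
E=\sum_a\phi_a\frac\partial{\partial\phi_a}~,\qquad
D=\sum_ac_a\frac\partial{\partial(\phi_a^2)}~.
\end{equation}
The first generates dilatations. The second translates the squared fields parallel to the vacuum ray, and
\begin{equation}
DP=1~,\qquad DF=\xi~,\qquad DK=b~,\qquad DV=\frac12\sum_a(\lambda c)_a\phi_a^2~.
\end{equation}
If $c_a>0$, stationarity of $V$ in the vacuum gives $(\lambda c)_a=0$. Hence, when every scalar has a vev,
\begin{equation}
DV=0
\label{flat}
\end{equation}
at all points of field space. The potential of \cite{SZ} is the simplest example.

A field without a vev has $(\lambda c)_a=\xi m_a^2$, where $m_a$ is its mass in the vacuum. What will matter is the ratio
\begin{equation}
\varepsilon=\frac{F\,DV}{2\xi V}=\sum_{c_a=0}\frac{m_a^2\phi_a^2}{12H^2F}~,
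\label{vareps}
\end{equation}
where $H^2=V/3F^2$ is the inflationary Hubble rate. Since $\xi_a\phi_a^2\le F$, such a field is harmless if it vanishes during inflation or if $m_a^2\ll12\xi_aH^2$.\footnote{For the same reason one may put $c_a=0$ for a light field whose vev contributes negligibly to $F$ and $P$, and drop the terms of $V$ that produce this vev. For Higgs inflation the error is of order $m_h^2/(\xi_hH^2)$.} We assume (\ref{flat}) from now on.

During inflation $\Lambda$ is negligible, as it must be if dark energy is to dominate only today. Then $U$ is scale invariant and
\begin{equation}
D\ln U=-\frac{2\xi}F~.
\label{DU}
\end{equation}
So $U$ can always be lowered by moving along $D$, and there are no false vacua for any choice of $\lambda_{ab}$.

The main observation is that $E$ and $D$ are both proportional to gradients. Lowering their indices with (\ref{metric}) gives
\begin{equation}
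G_{ab}E^b=\frac{\partial_aK}{2F}~,\qquad
\frac F{2\xi}\,G_{ab}D^b=\frac{c_a}{4\xi\phi_a}+\frac{3u_a}{2F}
=\partial_a\Big(\frac1{8\xi}\sum_ec_e\ln\phi_e^2+\frac34\ln F\Big)~,
\label{grads}
\end{equation}
where we used $D^a=c_a/2\phi_a$ and $u_aD^a=\xi/2$. Consider the scale-invariant function
\begin{equation}
\cN=\frac1{8\xi}\sum_ac_a\ln\frac K{\phi_a^2}+\frac34\ln\frac KF~.
\label{N}
\end{equation}
By (\ref{grads}), $\nabla\cN=\frac{bF}{4\xi K}E-\frac F{2\xi}D$. Therefore, for every scale-invariant function $f$,
\begin{equation}
\nabla\cN\cdot\nabla f=-\frac F{2\xi}\,Df~.
\label{rule}
\end{equation}
In the slow-roll approximation the velocity per e-fold is $v=-\nabla\ln U$. Taking $f=\ln U$ and using (\ref{DU}), we obtain
\begin{equation}
v\cdot\nabla\cN=-1~.
\label{clock}
\end{equation}
Thus $\cN$ decreases by exactly one unit per e-fold on \emph{every} slow-roll trajectory. The trajectories depend on all the quartic couplings and are not known explicitly, but the time spent on them is. As $\cN>0$, any trajectory with finite $\cN$ leaves slow roll after a finite number of e-folds. Eq.~(\ref{N}) extends the two-field e-fold formulas of \cite{GB,FHNR}.\footnote{An e-fold number that is linear in the logarithms of several fields also underlies the solvable model of \cite{Sasaki}, where the fields are minimally coupled and the potential is specially chosen.}

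\section{Dark energy, inflation and the spectral tilt}
\label{sec:dark}

At late times the fields lie on the vacuum ray, where $F=\xi P$ and $G_{ab}E^aE^b=K/F=b/\xi$. The canonical dilaton is $\eta=\frac12\sqrt{b/\xi}\,\ln P$, and
\begin{equation}
U=\frac\Lambda{\xi^2}\,e^{-\gamma\eta}~,\qquad\gamma^2=\frac{16\xi}{1+6\xi}~.
\label{slope}
\end{equation}
This is the potential of \cite{SZ} with $\xi_\chi$ replaced by $\xi$. For $\Lambda>0$ and a field initially at rest, the equation of state at dark energy fraction $\Omega$ is \cite{SS}
\begin{equation}
1+\omega=\frac{\gamma^2}3\,\cF~,\qquad
\cF=\left[\frac1{\sqrt\Omega}-\Big(\frac1\Omega-1\Big)\operatorname{artanh}\sqrt\Omega\right]^2 ,
\label{thaw}
\end{equation}
up to relative corrections of order $1+\omega$. For $\Omega=0.69$ one has $\cF=0.448$. Since $\gamma^2<16\xi$, the second inequality in (\ref{main}) follows from the first.

To compute the primordial spectrum we work at leading order in slow roll and assume the following.
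\begin{itemize}
\item[(a)] Eq.~(\ref{flat}) holds, and $\xi\le1/12$. This range contains the interval allowed in \cite{SZ}.
\item[(b)] The fields with $c_a>0$ are non-zero at horizon exit, so that $\cN$ is finite.
\item[(c)] Neighbouring trajectories merge, up to a dilatation, before slow roll ends.
\end{itemize}
The last condition is the usual adiabatic limit. By (\ref{clock}) and (c), the number of e-folds to a final slice of uniform density is $\cN$ minus a constant. The $\delta N$ formula \cite{SaSt} states that the curvature perturbation is the fluctuation of this number, and that light fields fluctuate at horizon exit with covariance $G^{ab}(H/2\pi)^2$. Hence
\begin{equation}
\mathcal P_\zeta=\frac{US}{12\pi^2}~,\qquad r=\frac8S~,\qquad S=|\nabla\cN|^2~.
\label{spectrum}
\end{equation}
Using (\ref{clock}), write $v=-\nabla\cN/S+v_\perp$ with $v_\perp\cdot\nabla\cN=0$. The tilt $n_s-1=v\cdot\nabla\ln(US)$ becomes
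\begin{equation}
1-n_s=T+|v_\perp|^2-v_\perp\cdot\nabla\ln S~,\qquad
T=\frac1S+\frac{\nabla\cN\cdot\nabla S}{S^2}~.
\label{tilt}
\end{equation}

The quantity $T$ can be found in closed form. Introduce
\begin{equation}
\Sigma=\sum_a\frac{c_a^2}{\phi_a^2}~,\quad
\Sigma_2=\sum_a\frac{c_a^3}{\phi_a^4}~,\quad
\mu=\frac FK~,\quad
\delta=b\mu-\xi=\frac{F-\xi P}K~.
\end{equation}
Eq.~(\ref{rule}) with $f=\cN$ gives
\begin{equation}
s\equiv16\xi^2S=F\Sigma-\xi-b\delta
=F\Big(\Sigma-\frac1P\Big)+\frac{6K\delta^2}P~.
\label{s}
\end{equation}
The last form follows from $F/P-\xi=K\delta/P$ and $K-bP=6K\delta$. Note that $r=128\xi^2/s$. Next, $D\Sigma=-\Sigma_2$ and $F\,D\delta=-\delta(\xi+\delta)$, so that
\begin{align}
-F\,Ds&=F^2\Sigma_2-\xi F\Sigma-b\delta(\xi+\delta)\nonumber\\
&=s^2+(\xi+2b\delta)s+6\xi b\delta^2+F^2(\Sigma_2-\Sigma^2)~.
\end{align}
In the second line we substituted $F\Sigma=s+\xi+b\delta$. By (\ref{rule}), $T=16\xi^2/s-8\xi F\,Ds/s^2$, or
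\begin{equation}
T=8\xi\left[1+\frac{3\xi+2b\delta}s+\frac{6\xi b\delta^2+F^2(\Sigma_2-\Sigma^2)}{s^2}\right].
\label{T}
\end{equation}
Now $\Sigma_2-\Sigma^2$ is the variance of the numbers $c_a/\phi_a^2$ with weights $c_a$, and so it is non-negative. Moreover $\mu>0$ implies $\delta>-\xi$, and therefore $3\xi+2b\delta>\xi(1-12\xi)\ge0$. We conclude that, everywhere in field space,
\begin{equation}
T>8\xi~.
\label{Tbound}
\end{equation}

Consider first inflation along a valley, meaning that all directions but one are heavy at horizon exit, apart from those generated by symmetries. This is the typical behaviour for large non-minimal couplings \cite{KS}, and it makes (c) automatic. Let $\mathcal H=\nabla\nabla\ln U$ and let a dot denote the covariant derivative along $v$. Differentiating $v=-\nabla\ln U$ and (\ref{clock}) gives
\begin{equation}
\mathcal H\,v=-\dot v~,\qquad\mathcal H\,\nabla\cN=(\nabla\cN)^{\displaystyle\cdot}~.
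\end{equation}
A heavy direction is an eigenvector of $\mathcal H$ with eigenvalue $m^2/3H^2\gg1$. The components of $v$ and $\nabla\cN$ along it are thus suppressed by $H^2/m^2$ times their slow rates of change. Both vectors are also orthogonal to the symmetry directions. They therefore point along the valley, and $v_\perp=0$. Equivalently, the single-field relation $r=8|v|^2=16\epsilon$ holds. Eqs.~(\ref{tilt}) and (\ref{Tbound}) now give
\begin{equation}
1-n_s>8\xi~,\qquad1+\omega<0.30\,(1-n_s)~.
\label{valley}
\end{equation}
The number of fields, their couplings and the reheating history do not enter. The coefficient $8$ cannot be increased: in the two-field model with $c_\chi=1$, the limit $\chi\to0$ gives $s\to\infty$ and $T\to8\xi$. Taking $n_s>0.956$, the lower end of the Planck $95\%$ range \cite{Planck}, we find
\begin{equation}
\xi<0.0055~,\qquad\gamma<0.30~,\qquad1+\omega<0.013~.
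\label{numbers}
\end{equation}

Condition (\ref{flat}) cannot be omitted. For $V=\frac\lambda4\phi^4+\frac\alpha2\phi^2\chi^2$ with $\alpha>0$, the inflaton $\phi$ has no vev. Expanding $U$ near $\chi=0$ gives $1-n_s=8\xi(1-\varepsilon)$ with $\varepsilon=\alpha\xi_\phi/\lambda\xi$, so a mass $m_\phi^2\sim12\xi_\phi H^2$ invalidates (\ref{valley}).

\section{Turning trajectories}
\label{sec:turn}

If several fields are light, the last term of (\ref{tilt}) can make the spectrum bluer. We now find by how much. Suppose, as in \cite{SZ}, that a single field $\chi$ generates the Planck mass, so that $c_\chi=1$ and $\xi=\xi_\chi$. Condition (\ref{flat}) then says that $V$ does not depend on $\chi$. It may be any positive homogeneous function of degree four in the other fields. Let a bar denote their contribution,
\begin{equation}
\bar P=P-\chi^2~,\quad\bar F=F-\xi\chi^2~,\quad\bar K=\bar P+6\bar F~,\quad\bar\xi=\bar F/\bar P~.
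\end{equation}
With $z=F/\chi^2$, eqs.~(\ref{N}) and (\ref{s}) read
\begin{equation}
\cN=\frac{\ln z-b\ln\mu}{8\xi}~,\qquad s=z-b^2\mu+6\xi^2~.
\end{equation}
Along $v_\perp$ the function $\cN$ is constant, so $d\ln z=b\,d\ln\mu$. It follows that
\begin{equation}
v_\perp\cdot\nabla\ln S=b\theta\;v_\perp\cdot\nabla\ln\mu~,\qquad
\theta=\frac{z-b\mu}s=1+\frac{6\xi\delta}s=\frac{F\bar K}{\chi^2Ks}>0~.
\label{theta}
\end{equation}
Completing the square in (\ref{tilt}) removes the unknown velocity:
\begin{equation}
1-n_s\ge T-\frac{b^2\theta^2}4\,|\nabla_\perp\ln\mu|^2~,
\label{square}
\end{equation}
where $\nabla_\perp$ is the part of the gradient orthogonal to $\nabla\cN$.

The remaining gradient is bounded by the geometry. From (\ref{inverse}) we have $|\nabla\ln F|^2=4Q/(F+6Q)<2/3$. From (\ref{grads}), $\nabla\ln K=2\mu E$, so $|\nabla\ln K|^2=\nabla\ln K\cdot\nabla\ln F=4\mu$. Together with (\ref{rule}) this gives
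\begin{equation}
|\nabla\ln\mu|^2=\frac{4Q}{F+6Q}-4\mu<\frac{2P}{3K}~,\qquad
\nabla\cN\cdot\nabla\ln\mu=\frac\delta{2\xi}~.
\label{gradmu}
\end{equation}
Subtracting the component along $\nabla\cN$ and using the last forms of (\ref{s}) and (\ref{theta}), we get
\begin{equation}
\frac14|\nabla_\perp\ln\mu|^2<\frac P{6K}-\frac{\delta^2}s
=\frac{F\bar P}{6\chi^2Ks}=\frac\theta{6(1+6\bar\xi)}~.
\label{perp}
\end{equation}
Hence $1-n_s>T-\theta^3\Delta$, with $\Delta$ given by (\ref{Delta}).

The factor $\theta^3$ can be dropped. If $\delta\le0$, then $\theta\le1$ and there is nothing to prove. If $\delta>0$, eq.~(\ref{T}) gives $T\ge8\xi+\frac83b(\theta-1)$. The middle expression in (\ref{perp}) is positive, so $\delta^2<s/6$ and $\theta-1<\sqrt{3r}/8$. During inflation $r\le16\epsilon<16$, and thus $\theta<2$. With $\Delta<b^2/6$ and $b\le3/2$,
\begin{equation}
(\theta^3-1)\Delta<\frac76\,b^2(\theta-1)<\frac83\,b\,(\theta-1)~.
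\end{equation}
In both cases we arrive at
\begin{equation}
1-n_s>8\xi-\frac{(1+6\xi)^2}{6(1+6\bar\xi)}~.
\label{general}
\end{equation}
This completes the derivation of (\ref{main}). We now draw three consequences.

First, let $\bar\xi\to\infty$ at fixed $\bar F$. The last term of (\ref{square}) disappears, $\delta>0$, and (\ref{s}) becomes $s=6b\delta^2/(1-6\delta)$, that is, $b\delta(s+b\delta)=bs/6$. Squaring $T\ge8\xi(1+2b\delta/s)$ gives
\begin{equation}
(1-n_s)^2\ge64\xi^2+\frac r3~.
\end{equation}
For $v_\perp=0$ and to leading order in $\xi$ this is an equality, and it reproduces (\ref{known}). The two-field relation is thus the boundary of the region available to any number of light fields with large non-minimal couplings. Their multi-field dynamics can only make the spectrum redder.

Second, the observed amplitude forces $\bar\xi$ to be large unless the self-interaction is very weak. Define the quartic coupling at horizon exit by $V=\lambda_*\bar P^2/4$, so that $U=\lambda_*\bar F^2/(4\bar\xi^2F^2)$. The values $\mathcal P_\zeta=2.1\times10^{-9}$ \cite{Planck} and $r<0.036$ \cite{BK} imply $U=\frac32\pi^2r\mathcal P_\zeta<1.12\times10^{-9}$. If $\bar F\ge F/2$, then
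\begin{equation}
\bar\xi\ge\frac14\sqrt{\frac{\lambda_*}U}>7.4\times10^3\sqrt{\lambda_*}~,
\end{equation}
and $\Delta<0.003$ for $\lambda_*>10^{-5}$. If $\bar F<F/2$, then $z<2\xi$ and $s<(1+b)\xi\le5\xi/2$, which gives directly $\xi<r/51$. Either way, $n_s>0.956$ implies
\begin{equation}
1+\omega<0.014\qquad\text{for}\quad\lambda_*>10^{-5}~.
\end{equation}

Third, with no restriction on $\lambda_*$ we still have $\Delta<b^2/6$. For $n_s>0.956$ this leads to
\begin{equation}
\xi<0.037~,\qquad\gamma<0.70~,\qquad1+\omega\lesssim0.07~.
\label{ceiling}
\end{equation}

The bound (\ref{general}) is attained already with three fields. Add to the Higgs field and $\chi$ a singlet $\sigma$, with
\begin{equation}
V=\frac\lambda4h^4+\frac g2h^2\sigma^2+\frac{\lambda_\sigma}4\sigma^4~.
\label{model}
\end{equation}
Take $\xi_h\gg1$, with $\xi_\sigma$ and $\lambda_\sigma$ positive but negligible, and consider small $\chi$. Then $T\to8\xi$, $\theta\to1$ and $v_\perp\to v$. In terms of $y=6\mu=6\xi_hh^2/(\sigma^2+6\xi_hh^2)$ and $\kappa=12g\xi_h/\lambda$,
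\begin{equation}
U=\frac\lambda{4\xi_h^2}\Big(1+\kappa\,\frac{1-y}y\Big)~,\qquad
p\equiv-\frac{d\ln U}{d\ln y}=\frac\kappa{y+\kappa(1-y)}~.
\end{equation}
Eq.~(\ref{gradmu}) gives $|\nabla\ln y|^2=\frac23(1-y)$, and (\ref{tilt}) becomes
\begin{equation}
1-n_s=8\xi-\frac23(1-y)\,p\,(b-p)~.
\label{example}
\end{equation}
Here $1-y=1/(1+6\bar\xi)$. For any $y$ in $(0,1)$ we can choose $\kappa>0$ so that $p=b/2$, and then (\ref{general}) is saturated. Condition (c) is met, because $1-y$ eventually decays by a factor $e^{-2\kappa/3}$ per e-fold, and small $\chi$ leaves arbitrarily many e-folds. So $\Delta$ is optimal for every $\bar\xi$.

At fixed $\kappa<1$ the last term of (\ref{example}) equals $2(p-\kappa)(b-p)/[3(1-\kappa)]$. It has the maximum $(b-\kappa)^2/[6(1-\kappa)]$, where the running of $n_s$ vanishes. Suppose that the pivot scale exits there, with $\kappa=0.2$ and $n_s=0.974$. Setting $b=1$ in this term gives $\xi=0.020$, and keeping $b$ gives $\xi=0.028$. Correspondingly,
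\begin{equation}
\gamma\approx0.5\text{--}0.6~,\qquad1+\omega\approx0.04\text{--}0.06~,
\end{equation}
whereas (\ref{known}) would require $1+\omega<0.008$. The price is a coincidence in the initial conditions and a running of the running of about $-0.01$. We have not fitted this model to data.

The spread in these numbers reflects higher orders in slow roll, since $\epsilon\approx0.1$ near saturation. It is therefore useful to check (\ref{ceiling}) in a case that can be solved without the slow-roll approximation. Let $\chi$ be a test field, and let the Jordan-frame scale factor and $F$ be powers of conformal time, $a\propto(-\tau)^{-q}$ and $F\propto(-\tau)^{-2k}$. The Einstein-frame scale factor is $a\sqrt F$, so $\epsilon=1-1/(q+k)$. The metric (\ref{metric}) implies $\epsilon\ge\frac34(d\ln F/dN)^2=3k^2/(q+k)^2$. For an inflating background this requires
\begin{equation}
q\ge\frac12+\sqrt{\frac14+3k^2}-k\ge\frac12+\frac1{\sqrt6}~.
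\end{equation}
The modes of $a\chi$ have effective mass squared $-b\,a''/a=-bq(q+1)/\tau^2$. The curvature perturbation is proportional to $\delta\chi/\chi$, and hence $(4-n_s)^2=1+4bq(q+1)$. For $n_s>0.956$ we obtain $\xi<0.033$, close to and slightly below (\ref{ceiling}).

\section{Quantum theory}
\label{sec:quantum}

The background dynamics above is classical. The theory (\ref{lagr}) is not renormalizable, so we only state what is needed for the results to persist, and do not claim to prove that they do.

As in \cite{SZ}, scale invariance and the flat direction must survive quantization. The effective potential is then homogeneous of degree four. If corrections to the kinetic terms and to $F$ are small, eq.~(\ref{rule}) is unchanged, and (\ref{clock}) is replaced by
\begin{equation}
v\cdot\nabla\cN=-(1-\varepsilon)~,\qquad\varepsilon=\frac F{2\xi}\,D\ln V_{\rm eff}~.
\end{equation}
The one additional requirement is that $\varepsilon$ be small and slowly varying.

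Whether this holds depends on the subtraction prescription \cite{SZ2,BKRS}. If the squared subtraction scale is proportional to $F$, as proposed in \cite{SZ}, the Higgs potential is $\lambda(h^2/F)\,h^4/4$ and $\varepsilon=-\beta_\lambda/4\lambda$. This is a loop factor, except near a zero of $\lambda$. If the subtraction scale is proportional to $\chi$, the same expression is multiplied by $F/\xi\chi^2$, which is large during inflation. In that case our bounds need not apply.

\section{Conclusions}
\label{sec:concl}

We have extended the connection between inflation and dark energy in scale-invariant unimodular gravity from two scalar fields to any number. The extension rests on the function (\ref{N}), which counts e-folds on every slow-roll trajectory. Under assumptions (a)--(c), inflation along a valley gives $1+\omega<0.013$, and any trajectory of light fields with $\lambda_*>10^{-5}$ gives $1+\omega<0.014$. Feebly coupled light fields can violate the two-field relation (\ref{known}), by at most the amount (\ref{Delta}). The model (\ref{model}) reaches this limit.

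Some possibilities lie outside our analysis. These are heavy inflatons without a vev, heavy fields that condense only after horizon exit, turning trajectories with several fields sharing the Planck mass, and perturbations generated after slow roll. The sign and size of $\Lambda$ remain initial conditions, and the flat direction remains a tuning.

Within the class considered, the measurement of $\omega$ has a definite meaning. A value of $1+\omega$ between about $0.015$ and $0.07$ would require multi-field inflation with a feebly coupled scalar. A significantly larger value would exclude the whole class.

\end{document}
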